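\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Q}[Th]{Question}

\theoremstyle{plain}
\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother
\newreptheorem{Th}{Theorem}
\newreptheorem{Cor}{Corollary}

\DeclareMathOperator{\Log}{Log}

\title{The roots of descent polynomials lie in a lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d(I,n)$ be the descent polynomial of a finite set $I\subseteq\mathbb{Z}^+$ with largest element $m$. We prove that each of its complex roots satisfies $|z(z-1)\cdots(z-m+1)|\le m!$, and we list the cases of equality. This implies the conjecture of Bencs that the roots lie in the disk with diameter $[-1,m]$. The new region is asymptotically exact: after division by $m$, the roots fill all of it as $m\to\infty$.
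\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi$ of $[n]=\{1,\dots,n\}$ has a descent at $i$ if $\pi_i>\pi_{i+1}$. Fix a finite set $I\subseteq\mathbb{Z}^+$ and put $m=\max(I\cup\{0\})$. For $n>m$, write $d(I,n)$ for the number of permutations of $[n]$ whose set of descents is $I$. By a theorem of MacMahon \cite{MacMahon}, these numbers are the values of a polynomial of degree $m$, the \emph{descent polynomial} of $I$. Our subject is the location of its complex roots.

Diaz-Lopez, Harris, Insko, Omar and Sagan \cite[Conjecture 4.3]{DHIOS} conjectured that every root $z_0$ satisfies $|z_0|\le m$ and $\Re z_0\ge-1$. Jiradilok and McConville \cite{JM} proved this with the help of Naruse's hook-length formula. Independently, Bencs \cite[Theorem 5.9]{Bencs} obtained
\begin{equation}\label{eq:old}
 |z_0|\le m\qquad\text{and}\qquad |z_0-m|\le m+1,
\end{equation}
with finitely many sets $I$ checked numerically. He also conjectured \cite[Conjecture 6.3]{Bencs} that the roots lie in the disk with diameter $[-1,m]$, which is contained in both disks of \eqref{eq:old}. His evidence included the case $|I|=1$ and computations for $m\le13$. As far as we know, this conjecture has remained open, and \eqref{eq:old} is the best region known for general $I$.

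We prove a stronger statement. The polynomial $d(\{m\},z)=\binom zm-1$ has all its roots on the lemniscate $|\binom zm|=1$, and it turns out that this one example bounds all the others.

\begin{repTh}{th:main}
Let $I\neq\emptyset$ and $d(I,z_0)=0$. Then
\[
 \left|\binom{z_0}{m}\right|\le1 .
\]
Equality holds exactly in the following cases: $z_0=m$; or $I=\{m\}$; or $m\ge2$, $I=[m-2]\cup\{m\}$ and $z_0=-1$.
\end{repTh}

The conjecture of Bencs follows.

\begin{repCor}{cor:disk}
If $I\neq\emptyset$ and $d(I,z_0)=0$, then $|z_0-\frac{m-1}2|\le\frac{m+1}2$. The inequality is strict unless $z_0\in\{-1,m\}$.
\end{repCor}

For large $m$, no part of the region in Theorem~\ref{th:main} can be removed on the scale $m$. Let $Z_m$ be the set of all roots of all polynomials $d(I,z)$ with $\max I=m$, and let
\[
 K=\Big\{w\in\mathbb{C}~\Big|~\int_0^1\log|w-t|\,dt\le-1\Big\}.
\]

\begin{repTh}{th:limit}
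As $m\to\infty$, both $\frac1mZ_m$ and $\frac1m\{z\mid|\binom zm|\le1\}$ converge to $K$ in the Hausdorff metric.
\end{repTh}

For example, the largest imaginary part of a point of $Z_m$ is $(\eta+o(1))m$ with $\eta\approx0.263$. The constant given by \eqref{eq:old} is $\sqrt3/2$, and the one given by the disk is $1/2$.

We work in the Newton basis introduced in \cite{JM}. The roots are bounded by applying summation by parts to a monotone coefficient sequence. This Enestr\"om--Kakeya idea also underlies the bounds in \cite{Bencs}, and a monotone sequence plays the same role in \cite{JM}. There are two new ingredients: a sharper form of the coefficient inequality of \cite{JM} (Proposition~\ref{pro:coeff}), and an estimate for the resulting partial sums outside the lemniscate (Proposition~\ref{pro:key}). No computer calculation is needed.

Section~\ref{sec:prelim} recalls a recursion and collects some facts about the lemniscates. Section~\ref{sec:coeff} treats the coefficients, Section~\ref{sec:roots} the roots, and Section~\ref{sec:limit} the limit shape. Section~\ref{sec:remarks} contains two questions.

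\section{Preliminaries}\label{sec:prelim}

Throughout, $I$ is a finite subset of $\mathbb{Z}^+$ and $m=\max(I\cup\{0\})$. We set $I^-=I\setminus\{m\}$ and $[0]=\emptyset$. Besides $d(\emptyset,z)=1$, we need only the following recursion.

\begin{Pro}[{\cite[Proposition 2.1]{DHIOS}}]\label{pro:rec}
If $I\ne\emptyset$, then
\[
 d(I,z)=\binom zm d(I^-,m)-d(I^-,z).
\]
\end{Pro}

A permutation with descent set $[k]$ is determined by the set of the $k$ entries that precede $1$. Hence $d([k],z)=\binom{z-1}k$. For $0\le k<m$ the recursion now gives
\begin{equation}\label{eq:family}
\begin{split}
 d([k]\cup\{m\},z)&=\binom{m-1}k\binom zm-\binom{z-1}k\\
 &=\binom{z-1}k\left(\frac zm\binom{z-k-1}{m-k-1}-1\right).
\end{split}
\end{equation}
In particular, for $m\ge2$,
\begin{equation}\label{eq:special}
 d([m-2]\cup\{m\},z)=\binom{z-1}{m-2}\frac{(z-m)(z+1)}m .
\end{equation}

Next we turn to the sets
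\[
 \Lambda_n=\Big\{z\in\mathbb{C}~\Big|~\Big|\binom zn\Big|\le1\Big\}\qquad(n\ge1).
\]
It is convenient to move the point $z=n$ to the origin. For $u\in\mathbb{C}$ let
\[
 r_j=r_j(u)=|u+j|,\qquad Q_n(u)=\frac{r_1r_2\cdots r_n}{n!}=\left|\binom{u+n}n\right|.
\]
With $x=-\Re u$ we have
\begin{equation}\label{eq:r}
 r_j^2=j^2-2xj+|u|^2,\qquad r_j\ge j-x .
\end{equation}

\begin{Lemma}\label{lem:window}
Let $u\ne0$.
\begin{enumerate}
\item[(a)] If $1\le i<j$ and $r_j\ge j$, then $r_i>i$.
\item[(b)] If $Q_n(u)\ge1$, then $Q_k(u)>1$ for $1\le k<n$.
\item[(c)] If $Q_n(u)\ge1$, then $r_{a+1}\cdots r_{a+k}\ge k!$ whenever $0\le a<a+k\le n$.
\item[(d)] If $Q_n(u)\ge1$, then $r_j\ge1$ for $1\le j\le n$, and $r_j>2$ for $3\le j\le n-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The quantity $(r_j^2-j^2)/j=|u|^2/j-2x$ is strictly decreasing in $j$.

(b) If $r_k>k$, then by (a) each factor $r_i/i$ of $Q_k(u)$ exceeds $1$. If $r_k\le k$, then by (a) we have $r_j<j$ for all $j>k$, so $Q_k(u)>Q_n(u)\ge1$.

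(c) By (b), $Q_n(v)\ge1$ implies $Q_k(v)\ge1$ for $k\le n$. This also holds for $v=0$, where all these numbers equal $1$. Thus $Q_{a+k}(u)\ge1$. Put $v=-u-(a+k+1)$, so that $r_j(v)=r_{a+k+1-j}(u)$. Then $Q_{a+k}(v)=Q_{a+k}(u)\ge1$. Hence $Q_k(v)\ge1$, which is the claim.

(d) The first inequality is (c) with $k=1$. For the second, put $w=u+j$ and use (c) with $k=5$:
\[
 120\le|w|\,|w^2-1|\,|w^2-4|\le r_j(r_j^2+1)(r_j^2+4).
\]
If $r_j\le2$, the right-hand side is at most $80$.
\end{proof}

\begin{Lemma}\label{lem:disk}
\begin{enumerate}
\item[(a)] If $1\le k<n$, $z\in\Lambda_k$ and $z\ne-1$, then $|\binom zn|<1$.
\item[(b)] The set $\Lambda_n$ lies in the disk $|z-\frac{n-1}2|\le\frac{n+1}2$. For $n\ge2$ it meets the boundary circle only at $-1$ and $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $|\binom zk|=Q_k(-z-1)$, part (a) is Lemma~\ref{lem:window}(b).

For (b), let $w=z-\frac{n-1}2$, $R=\frac{n+1}2$ and $h_j=j-\frac{n-1}2$ for $0\le j<n$. The numbers $h_j$ are symmetric about $0$. So if $|w|\ge R$, then
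\[
 (n!)^2\left|\binom zn\right|^2=\prod_{j=0}^{n-1}|w^2-h_j^2|\ge\prod_{j=0}^{n-1}(R^2-h_j^2)=\prod_{j=0}^{n-1}(j+1)(n-j)=(n!)^2 .
\]
Equality forces $|w|=R$. If $n\ge2$, then $h_0\neq0$, so equality also forces $w^2$ to be a positive real number.
\end{proof}

\section{Descent polynomial in the Naruse--Newton base}\label{sec:coeff}

List the elements of $\{0,1,\dots,m\}\setminus I$ in decreasing order as
\[
 \alpha_1>\alpha_2>\dots>\alpha_s=0,
\]
and define the rational functions
\[
 P_i(z)=\frac1{(z-\alpha_1)\cdots(z-\alpha_i)},\qquad G_I(z)=\frac{d(I,z)}{z(z-1)\cdots(z-m)},
\]
with $P_0=1$. For $I\neq\emptyset$ let $\mu_i$ be the distance from $\alpha_i$ to the next descent:
\[
 \mu_i=\min\{j\in I\mid j>\alpha_i\}-\alpha_i .
\]
Thus $\mu_1=1$, and for $i\ge2$
\begin{equation}\label{eq:mu}
 \mu_i=\begin{cases}\mu_{i-1}+1&\text{if }\alpha_i=\alpha_{i-1}-1,\\ 1&\text{otherwise.}\end{cases}
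\end{equation}

\begin{Pro}\label{pro:coeff}
There are positive numbers $\kappa_i=\kappa_i(I)$ such that $G_I=\sum_{i=1}^s\kappa_iP_i$ and
\[
 \kappa_{i+1}\le\mu_i\kappa_i\qquad(1\le i<s).
\]
Equality holds for a given $i$ if and only if $\alpha_i+\mu_i=m$.
\end{Pro}

\begin{proof}
We use induction on $|I|$. For $I=\emptyset$ we have $s=1$ and $G_I=1/z=P_1$.

Let $I\ne\emptyset$, and put $m^-=\max(I^-\cup\{0\})$ and $\ell=m-1-m^-$. Then $\alpha_i=m-i$ for $i\le\ell$, and $\alpha_{\ell+1},\dots,\alpha_s$ is the list that belongs to $I^-$. By induction,
\[
 H(z):=\frac{d(I^-,z)}{z(z-1)\cdots(z-m+1)}=P_\ell(z)G_{I^-}(z)=\sum_{i=1}^s\lambda_iP_i(z),
\]
where $\lambda_i=0$ for $i\le\ell$ and $\lambda_i=\kappa_{i-\ell}(I^-)>0$ for $i>\ell$. Dividing the recursion of Proposition~\ref{pro:rec} by $z(z-1)\cdots(z-m+1)$ gives
\begin{equation}\label{eq:GH}
 (z-m)G_I(z)=H(m)-H(z).
\end{equation}

Set $\kappa_{s+1}=0$ and define $\kappa_s,\dots,\kappa_1$ by
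\begin{equation}\label{eq:kappa}
 (m-\alpha_i)\kappa_i=\lambda_i+\kappa_{i+1}.
\end{equation}
These numbers are positive, because $\lambda_s>0$. From $(z-m)P_i=P_{i-1}-(m-\alpha_i)P_i$ we get
\[
 (z-m)\sum_{i=1}^s\kappa_iP_i(z)=\kappa_1-H(z).
\]
Substituting $z=m$ shows that $\kappa_1=H(m)$. Comparison with \eqref{eq:GH} now gives $G_I=\sum\kappa_iP_i$.

For the inequality, let
\[
 g_i=m-(\alpha_i+\mu_i),\qquad \Delta_i=\mu_i\kappa_i-\kappa_{i+1}\qquad(1\le i\le s).
\]
Since $\alpha_i+\mu_i$ is the first descent after $\alpha_i$, we have $0\le g_1\le\dots\le g_s$. Equation \eqref{eq:kappa} yields
\begin{equation}\label{eq:Delta}
 \Delta_i=\lambda_i-g_i\kappa_i,\qquad (m-\alpha_i)\Delta_i=\mu_i\lambda_i-g_i\kappa_{i+1}.
\end{equation}

Let $i<s$. If $g_i=0$, then $\alpha_i>m^-$, so $i\le\ell$ and $\Delta_i=\lambda_i=0$.

If $g_i>0$, then the first descent after $\alpha_i$ lies in $I^-$. So $i>\ell$, and the induction hypothesis gives $\lambda_{i+1}\le\mu_i\lambda_i$. By \eqref{eq:Delta},
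\[
 (m-\alpha_i)\Delta_i\ge\lambda_{i+1}-g_{i+1}\kappa_{i+1}=\Delta_{i+1}.
\]
Here $g_{i+1}>0$ as well, and $\Delta_s=\mu_s\kappa_s>0$. By downward induction, $\Delta_i>0$ whenever $g_i>0$.
\end{proof}

\begin{Rem}
Up to a common positive factor, $\kappa_1,\dots,\kappa_s$ are the coefficients $C_0,\dots,C_{s-1}$ of Jiradilok and McConville. They proved that $\kappa_{i+1}\le i\kappa_i$ \cite[Proposition 2.4]{JM}, and Cai \cite{Cai} determined when equality holds there. Since $\mu_i\le i$, Proposition~\ref{pro:coeff} contains their inequality. The gain is that $\mu_i$ drops back to $1$ after every gap in the list $\alpha_1,\alpha_2,\dots$.

For instance, $I=\{3,5\}$ has $(\alpha_i)=(4,2,1,0)$, $(\mu_i)=(1,1,2,3)$ and $(\kappa_i)=\frac1{360}(27,27,21,24)$.
\end{Rem}

\section{On the roots of $d(I,n)$}\label{sec:roots}

We first study the sums in which every inequality of Proposition~\ref{pro:coeff} is replaced by an equality. The descent polynomial will then be handled as a convex combination of such sums.

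Let $B=\{b_1<\dots<b_s\}\subseteq\mathbb{Z}^+$. Let $\nu_i$ be the position of $b_i$ in its run of consecutive elements of $B$. That is, $\nu_1=1$, and for $i\ge2$ we have $\nu_i=\nu_{i-1}+1$ if $b_i=b_{i-1}+1$, and $\nu_i=1$ otherwise. Note that $\nu_i\le i\le b_i$. Define
\[
 t_i=\frac{\nu_1\cdots\nu_{i-1}}{(u+b_1)\cdots(u+b_i)},\qquad S_B(u)=\sum_{i=1}^st_i,\qquad F_B(u)=1-uS_B(u),
\]
with $S_\emptyset=0$ and $F_\emptyset=1$. The terms satisfy
\begin{equation}\label{eq:t}
 (u+b_1)t_1=1,\qquad (u+b_i)t_i=\nu_{i-1}t_{i-1}\quad(i\ge2).
\end{equation}

\begin{Lemma}\label{lem:identities}
Let $B\neq\emptyset$.
\begin{enumerate}
\item[(a)] If $0\le a<b_1$ is an integer, then $S_B(u)=S_{B-a}(u+a)$, where $B-a=\{b-a\mid b\in B\}$.
\item[(b)] If $b_1+1\notin B$, then $S_B(u)=(1+S_{B\setminus\{b_1\}}(u))/(u+b_1)$.
\item[(c)] $F_B(u)=\sum_{i<s}(b_i-\nu_i)t_i+b_st_s$.
\item[(d)] $|F_B(u)|\le1+\sum_{i=1}^s(b_i-r_{b_i})|t_i|$.
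\item[(e)] If $B=[\ell]\cup B'$ with $\ell\ge1$, and all elements of $B'$ are at least $\ell+2$, then $F_B(u)=F_{B'}(u)/\binom{u+\ell}\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (a) and (b) are immediate from the definition, and (c) is the sum of the equations \eqref{eq:t}.

Summing the absolute values of the same equations gives $\sum_ir_{b_i}|t_i|=1+\sum_{i<s}\nu_i|t_i|$. Together with the triangle inequality in (c), this proves (d).

In (e) we have $b_i=\nu_i=i$ for $i\le\ell$. If $B'=\emptyset$, then (c) gives $F_B(u)=\ell t_\ell=1/\binom{u+\ell}\ell$. Otherwise the first $\ell$ terms in (c) vanish, and the rest are the terms for $B'$ divided by $\binom{u+\ell}\ell$.
\end{proof}

The next estimate is the core of the proof.

\begin{Pro}\label{pro:key}
Let $u\neq0$ and $Q_n(u)\ge1$. Let $B\subseteq[n]$, and assume that $B=\{1\}$ or $\{1,2\}\subseteq B$. Then
\[
 |F_B(u)|\le1,
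\]
and equality is possible only if $B=[n]$ and $Q_n(u)=1$.
\end{Pro}

\begin{proof}
By Lemma~\ref{lem:window}(d), none of the denominators vanishes. We use induction on $|B|$, for all $n$ and $u$ simultaneously.

Write $B=[\ell]\cup B'$, where all elements of $B'$ are at least $\ell+2$. By Lemma~\ref{lem:identities}(e),
\[
 |F_B(u)|=|F_{B'}(u)|/Q_\ell(u).
\]
If $B'=\emptyset$, the statement follows from Lemma~\ref{lem:window}(b). So let $B'\ne\emptyset$. Then $\ell\ge2$, and we have to prove that
\begin{equation}\label{eq:goal}
 |F_{B'}(u)|<Q_\ell(u).
\end{equation}
In the rest of the proof, the symbols $s$, $b_i$, $\nu_i$, $t_i$ refer to $B'$. In particular $b_1\ge4$, so $b_i\ge i+3\ge\nu_i+3$.

\medskip\noindent\emph{Case 1: $r_{\ell+1}<\ell+1$.}
By Lemma~\ref{lem:window}(a), $j/r_j>1$ for all $\ell<j\le n$. By Lemma~\ref{lem:identities}(c) we can write
\[
 F_{B'}(u)=\sum_{i=1}^sp_i\prod_{j=1}^i\frac{b_j}{u+b_j},
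\]
with numbers $p_i\ge0$ that do not depend on $u$. Their sum is $F_{B'}(0)=1$. Therefore
\[
 |F_{B'}(u)|\le\prod_{j=\ell+2}^n\frac j{r_j}<\prod_{j=\ell+1}^n\frac j{r_j}=\frac{Q_\ell(u)}{Q_n(u)}\le Q_\ell(u).
\]

\medskip
In the remaining two cases $r_{\ell+1}\ge\ell+1$. Then $r_j\ge j$ for all $j\le\ell+1$, by Lemma~\ref{lem:window}(a). Since $\ell\geq2$, this gives $Q_\ell(u)\ge Q_2(u)$ and $r_3\ge3$. Put $\rho=|u|^2>0$ and $x=-\Re u$. By \eqref{eq:r}, the inequality $r_3\ge3$ says that $x\le\rho/6$. Hence $r_1^2\ge1+2\rho/3$ and $r_2^2\ge4+\rho/3$, and so
\begin{equation}\label{eq:Q2}
 Q_\ell(u)^2\ge\frac{r_1^2r_2^2}4\ge1+\frac{3\rho}4+\frac{\rho^2}{18}.
\end{equation}

\medskip\noindent\emph{Case 2: $r_{\ell+1}\ge\ell+1$ and $\rho\le15$.}
Now $x\le5/2$. Consequently $r_{b_1}\ge r_3\ge3$, that is, $|t_1|\le1/3$. Moreover
\[
 r_{b_i}-\nu_i\ge b_i-x-\nu_i\ge\tfrac12 .
\]
By \eqref{eq:t} we have $\sum_{i=2}^sr_{b_i}|t_i|=\sum_{i=1}^{s-1}\nu_i|t_i|$. As $\nu_1=1$, it follows that
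\[
 \frac12\sum_{i=2}^s|t_i|\le\sum_{i=2}^s(r_{b_i}-\nu_i)|t_i|\le|t_1|.
\]
Thus $\sum_{i=1}^s|t_i|\le3|t_1|\le1$. Since $b_i-r_{b_i}\le x\le\rho/6$, Lemma~\ref{lem:identities}(d) gives $|F_{B'}(u)|\le1+\rho/6$. Finally, $(1+\rho/6)^2=1+\rho/3+\rho^2/36$ is smaller than the right-hand side of \eqref{eq:Q2}. This proves \eqref{eq:goal}.

\medskip\noindent\emph{Case 3: $r_{\ell+1}\ge\ell+1$ and $\rho>15$.}
We claim that
\begin{equation}\label{eq:S}
 |S_E(u)|\le1\qquad\text{for every nonempty }E\subseteq B'.
\end{equation}
We prove this by a second induction, on $|E|$. Let $b=\min E\ge4$. There are three possibilities, and each uses Lemma~\ref{lem:window}(d).
\begin{itemize}
\item If $E=\{b\}$, then $|S_E(u)|=1/r_b\le1$.
\item If $|E|\ge2$ and $b+1\notin E$, then $b\le n-2$, so $r_b>2$. Lemma~\ref{lem:identities}(b) and \eqref{eq:S} for $E\setminus\{b\}$ give $|S_E(u)|\le2/r_b<1$.
\item If $b+1\in E$, put $a=b-1$. Then $3\le a\le n-2$, so $|u+a|=r_a>2$. By Lemma~\ref{lem:window}(c), $Q_{n-a}(u+a)\ge1$. The set $E-a\subseteq[n-a]$ contains $1$ and $2$ and has fewer elements than $B$. The main induction hypothesis and Lemma~\ref{lem:identities}(a) therefore give
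\[
 |1-(u+a)S_E(u)|=|F_{E-a}(u+a)|\le1 .
\]
Hence $|S_E(u)|\le2/r_a<1$.
\end{itemize}
This proves \eqref{eq:S}. Taking $E=B'$, we get $|F_{B'}(u)|\le1+\sqrt\rho$. On the other hand, by \eqref{eq:Q2},
\[
 Q_\ell(u)^2-(1+\sqrt\rho)^2\ge\rho\left(\frac\rho{18}-\frac14-\frac2{\sqrt\rho}\right)>\rho\left(\frac7{12}-\frac2{\sqrt{15}}\right)>0 .
\]
So \eqref{eq:goal} holds in this case too.
\end{proof}

We can now bound the roots. The argument gives a lemniscate that depends on $I$ and is often smaller than $\Lambda_m$. If $I\neq[m]$, then the list $\alpha_1>\dots>\alpha_s$ of Section~\ref{sec:coeff} has at least two terms, and we put
\[
 M=\alpha_2+2 .
\]
Note that $2\le M\le m$.

\begin{Th}\label{th:refined}
Let $I\ne\emptyset$ be different from $[m]$, $\{m\}$ and $[m-2]\cup\{m\}$. If $d(I,z_0)=0$ and $z_0\notin\{0,1,\dots,m\}$, then $|\binom{z_0}M|<1$.
\end{Th}

\begin{proof}
Suppose that $|\binom{z_0}M|\ge1$, and put $u=z_0-M$. Then $Q_M(u)\ge1$ and $u\notin\{0,-1\}$. Define $B=\{b_1<\dots<b_s\}$ by
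\[
 b_1=1,\qquad b_i=M-\alpha_i\quad(2\le i\le s).
\]
Then $b_2=2$, $b_s=M$, and $u+b_i=z_0-\alpha_i$ for $i\ge2$. Whenever $\alpha_i=\alpha_{i-1}-1$, we also have $b_i=b_{i-1}+1$. So \eqref{eq:mu} shows that $\mu_i\le\nu_i$ for all $i$. By Proposition~\ref{pro:coeff}, the numbers
\[
 \gamma_i=\frac{\kappa_i}{\kappa_1\nu_1\cdots\nu_{i-1}}\quad(1\le i\le s),\qquad\gamma_{s+1}=0
\]
satisfy $1=\gamma_1\ge\dots\ge\gamma_s>0$.

Let $B_i=\{b_1,\dots,b_i\}$, so that $S_{B_i}(u)=t_1+\dots+t_i$. Since $G_I(z_0)=0$, summation by parts gives
\[
 0=\frac{z_0-\alpha_1}{\kappa_1(u+1)}\,G_I(z_0)=\sum_{i=1}^s\gamma_it_i=\sum_{i=1}^s(\gamma_i-\gamma_{i+1})S_{B_i}(u).
\]
Hence
\[
 1=\sum_{i=1}^s(\gamma_i-\gamma_{i+1})F_{B_i}(u),
\]
and the right-hand side is a convex combination. Apply Proposition~\ref{pro:key} with $n=M$. It shows that $|F_{B_i}(u)|\le1$ for every $i$, with strict inequality unless $i=s$ and $B=[M]$. Therefore $\gamma_s=1$ and $B=[M]$.

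It follows that $s=M$ and $\nu_{s-1}=s-1$. As $\gamma_{s-1}=\gamma_s$, we get
\[
 (s-1)\kappa_{s-1}=\kappa_s\le\mu_{s-1}\kappa_{s-1}\le(s-1)\kappa_{s-1}.
\]
By the equality case of Proposition~\ref{pro:coeff}, $\alpha_{s-1}=m-s+1$. Consequently $\alpha_i=m-i$ for all $i<s$. If $s=2$, this means that $I=[m-2]\cup\{m\}$. If $s\ge3$, then $\alpha_2=m-2$, so $s=M=m$ and $I=\{m\}$. Both sets were excluded.
\end{proof}

\begin{Th}\label{th:main}
Let $I\neq\emptyset$ and $d(I,z_0)=0$. Then
\[
 \left|\binom{z_0}{m}\right|\le1 .
\]
Equality holds exactly in the following cases: $z_0=m$; or $I=\{m\}$; or $m\ge2$, $I=[m-2]\cup\{m\}$ and $z_0=-1$.
\end{Th}

\begin{proof}
The value $\binom zm$ is $0$ at $z=0,\dots,m-1$, and it has modulus $1$ at $z=m$ and $z=-1$. This settles all roots in $\{0,\dots,m\}$. It also settles $I=[m]$, whose roots are $1,\dots,m$, and, by \eqref{eq:special}, the set $I=[m-2]\cup\{m\}$. For $I=\{m\}$, every root satisfies $\binom{z_0}m=1$.

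In all other cases Theorem~\ref{th:refined} gives $|\binom{z_0}M|<1$, and in particular $z_0\ne-1$. If $M=m$, we are done. If $M<m$, then Lemma~\ref{lem:disk}(a) gives $|\binom{z_0}m|<1$.
\end{proof}

\begin{Cor}\label{cor:disk}
If $I\neq\emptyset$ and $d(I,z_0)=0$, then $|z_0-\frac{m-1}2|\le\frac{m+1}2$. The inequality is strict unless $z_0\in\{-1,m\}$.
\end{Cor}

\begin{proof}
For $m=1$ the only root is $1$. For $m\geq2$, combine Theorem~\ref{th:main} with Lemma~\ref{lem:disk}(b).
\end{proof}

\section{The limit shape of the roots}\label{sec:limit}

Recall that $Z_m$ is the set of all roots of the polynomials $d(I,z)$ with $\max I=m$, and that
\[
 K=\{w\in\mathbb{C}\mid U(w)\le-1\},\qquad\text{where}\quad U(w)=\int_0^1\log|w-t|\,dt .
\]
The function $U$ is continuous and tends to $\infty$ as $|w|\to\infty$, so $K$ is compact. On $[0,1]$ we have
\[
 U(w)=w\log w+(1-w)\log(1-w)-1\le-1 .
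\]
At all other real points, $U(w)>U(0)=U(1)=-1$. Hence $K\cap\mathbb{R}=[0,1]$.

\begin{Th}\label{th:limit}
As $m\to\infty$, both $\frac1mZ_m$ and $\frac1m\Lambda_m$ converge to $K$ in the Hausdorff metric.
\end{Th}

\begin{proof}
By Theorem~\ref{th:main} and Lemma~\ref{lem:disk}(b), we have $\frac1mZ_m\subseteq\frac1m\Lambda_m\subseteq\{|w|\le1\}$. By compactness it is enough to prove two statements:
\begin{enumerate}
\item[(i)] if $w_m\in\frac1m\Lambda_m$ and $w_m\to w$ along a subsequence, then $w\in K$;
\item[(ii)] each $w\in K$ is the limit of a sequence $w_m\in\frac1mZ_m$.
\end{enumerate}

In (i) we may assume that $w\notin[0,1]$. Along the subsequence, Stirling's formula and the convergence of Riemann sums give
\[
 0\ge\frac1m\log\left|\binom{mw_m}m\right|=\frac1m\log\frac{m^m}{m!}+\frac1m\sum_{j=0}^{m-1}\log\Big|w_m-\frac jm\Big|\longrightarrow1+U(w).
\]
So $w\in K$.

For $w\in[0,1]$, statement (ii) holds because the roots of $d([m],z)$ are $1,\dots,m$. By conjugation it remains to treat $w\in K$ with $\Im w>0$. The continuous function $\tau\mapsto U(1+(w-1)/\tau)$ is at most $-1$ at $\tau=1$ and tends to $\infty$ as $\tau\to0^+$. So we can fix $\tau\in(0,1]$ with
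\begin{equation}\label{eq:tau}
 U\Big(1+\frac{w-1}\tau\Big)=-1 .
\end{equation}

Let $n=\lfloor\tau(m-1)\rfloor$ and $k=m-1-n$. With the principal branch of the logarithm, define on the upper half-plane
\[
 h_m(\omega)=\Log\omega+\log\frac{m^n}{n!}+\sum_{j=k+1}^{m-1}\Log\Big(\omega-\frac jm\Big).
\]
Then $e^{h_m(\omega)}=\omega\binom{m\omega-k-1}{m-k-1}$. By \eqref{eq:family}, $m\omega$ is a root of $d([k]\cup\{m\},z)$ whenever $h_m(\omega)\in2\pi i\mathbb{Z}$.

The functions $h_m/m$ converge locally uniformly to
\[
 h(\omega)=\tau-\tau\log\tau+\int_{1-\tau}^1\Log(\omega-t)\,dt,
\]
which is holomorphic and not constant. The substitution $t=1+\tau(t'-1)$ shows that
\[
 \Re h(\omega)=\tau\Big(1+U\Big(1+\frac{\omega-1}\tau\Big)\Big).
\]
By \eqref{eq:tau}, the number $h(w)$ is purely imaginary. Choose integers $j_m$ with $2\pi ij_m/m\to h(w)$. Then $(h_m-2\pi ij_m)/m$ converges locally uniformly to $h-h(w)$. By Hurwitz's theorem, for all large $m$ there are points $w_m$ with $h_m(w_m)=2\pi ij_m$ and $w_m\to w$. These points lie in $\frac1mZ_m$, which proves (ii).
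\end{proof}

\begin{Cor}
We have $\max\{|\Im z|\mid z\in Z_m\}=(\eta+o(1))m$, where $\eta\approx0.263$ is the unique positive solution of
\[
 \log\Big(\frac14+\eta^2\Big)+4\eta\arctan\frac1{2\eta}=0 .
\]
\end{Cor}

\begin{proof}
By Theorem~\ref{th:limit} we only need the largest imaginary part of a point of $K$. For fixed $y>0$, the integral
\[
 U(\xi+iy)=\frac12\int_{\xi-1}^\xi\log(t^2+y^2)\,dt
\]
is smallest at $\xi=1/2$. Its value there is $\frac12\log(\frac14+y^2)+2y\arctan\frac1{2y}-1$. This increases strictly from $-1-\log2$ to $\infty$ as $y$ runs over $(0,\infty)$, and it equals $-1$ at $y=\eta$.
\end{proof}

\section{Some remarks and further directions}\label{sec:remarks}

The equality cases of Theorem~\ref{th:main} show that $d(I,-1)=0$ exactly when $I=\{m\}$ with $m$ even, or $I=[m-2]\cup\{m\}$ with $m\ge2$. This agrees with a remark at the end of \cite[Section 3]{Bencs}.

The sets $[k]\cup\{m\}$ and their roots already fill $K$, but the number of descents varies within this family. One can ask what happens when the proportion of descents is prescribed.

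\begin{Q}
Fix $0<\theta<1$. What is the limit of the rescaled roots of the polynomials $d(I,z)$ with $\max I=m$ and $|I|=\lfloor\theta m\rfloor$?
\end{Q}

For peak polynomials, Billey, Fahrbach and Talmage \cite{BFT} conjectured that the roots satisfy $|z|\le m$ and $\Re z\ge-3$, where $m$ is the last peak. Our results do not cover these polynomials.

\begin{Q}
Do peak polynomials satisfy an analogue of Proposition~\ref{pro:coeff}, and is $K$ also the limit shape of their rescaled roots?
\end{Q}

\end{document}
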